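# Leptogenesis without degeneracy below the TeV scale

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resonant leptogenesis in the neutrinophilic two Higgs doublet model is known to work with 2 TeV right-handed neutrinos and a mass degeneracy of order $10^4$. Later studies of two-doublet models removed the degeneracy, with right-handed neutrinos either above the TeV scale or at the GeV scale. We show analytically that no degeneracy is needed in the interval between them, provided the neutrinophilic doublet is heavier than the right-handed neutrinos. Their oscillations generate an electron-flavor asymmetry, and the doublet decouples before this asymmetry is erased. Starting from a vanishing abundance, the observed baryon asymmetry is obtained with masses of 100, 150 and 225 GeV and a 1 TeV doublet, at the cost of a cancellation of one part in 17 in the neutrino mass matrix. With a 35 TeV doublet, two right-handed neutrinos of 200 and 400 GeV suffice, and no significant cancellation is needed.

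# 1 Introduction

Leptogenesis [1] relates the baryon asymmetry of the Universe (BAU) to the origin of neutrino masses. With hierarchical right-handed neutrinos, its simplest version needs masses above $10^8$–$10^9$ GeV [2]. A resonance between two of them allows TeV masses [3], but only for a very small splitting.

In the neutrinophilic two Higgs doublet model (THDM) [4], neutrino masses come from a second doublet with a small vacuum expectation value (VEV). The Yukawa couplings are then larger, and the leptogenesis scale is lower [5, 6]. Haba, Seto and Yamaguchi [7] combined this model with the resonance. They found successful leptogenesis for $M_1\simeq M_2=2$ TeV with

$$d_N\equiv\frac{M_1M_2}{M_2^2-M_1^2}\sim10^4 . \tag{1}$$

The degeneracy has since been relaxed in two ways. The first uses right-handed neutrino decays in this and related two-doublet models [8–12]. The lowest masses known to us in a thermal setting are those of Racker [10] for the scotogenic model: $M_1=1.3$ TeV if a thermal abundance is assumed initially, and $M_1=2.5$ TeV if it is not. The heaviest singlet then has a mass of 12 or 25 TeV. Lighter $N_1$ have been considered with a population supplied nonthermally [13].

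The second way uses oscillations during the production of the right-handed neutrinos [14, 15]. For quasi-degenerate masses this works from the GeV to the TeV scale [16]. Without degeneracy it works at the GeV scale [17], and Shuve and Yavin [18] showed that a second doublet removes the tuning there. Another mechanism for light singlets was proposed in Ref. [19]. Above the electroweak scale, washout is the obstacle. Garbrecht [20] showed that the asymmetry can survive in a weakly coupled electron flavor, and obtained $M_1=4.8$ TeV with one doublet.

In this paper, we will show that the model of Ref. [7] produces the BAU with $M_1=100$ GeV, $d_N\simeq1$, no initial abundance, and no new particle above 1 TeV. We take the enhanced Yukawa couplings from Ref. [18] and the protected flavor from Ref. [20]. These two ideas conflict, because larger couplings also strengthen the washout. We resolve the conflict by making the doublet heavier than the right-handed neutrinos, so that the enhanced washout ends early. Boltzmann suppression of washout by a massive doublet was used for decay leptogenesis in Refs. [8, 10], with the opposite mass ordering.

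# 2 Brief review of the model and leptogenesis via oscillations

## 2.1 Neutrinophilic THDM

The doublet $\Phi$ couples to the charged fermions. The doublet $\Phi_\nu$ and the right-handed neutrinos $N_i$ are odd under a $Z_2$ parity, and

$$-\mathcal L\supset\Big(y_{\alpha i}\overline{L_\alpha}\tilde\Phi_\nu N_i+\tfrac12M_i\overline{N_i^c}N_i-m_{12}^2\Phi^\dagger\Phi_\nu+{\rm h.c.}\Big)+M_\Phi^2|\Phi_\nu|^2 . \tag{2}$$

We use the standard quartic couplings $\lambda_{1,\dots,4}$ and set $\lambda_5=0$, as in Ref. [4]. The soft term induces a VEV $v_\nu=\theta v$, where $v=174$ GeV and $\theta\simeq m_{12}^2/M_\Phi^2$. We consider $M_\Phi>M_i$. The heavy doublet then couples to $LN$ with strength $y$, and the light one with strength $\theta y$.

Up to an overall sign, the light neutrino mass matrix is

$$m=\sum_iu_iu_i^T,\qquad (u_i)_\alpha=\frac{y_{\alpha i}v_\nu}{\sqrt{M_i}} . \tag{3}$$

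A mass degeneracy should not simply be traded for an equally severe cancellation in this sum. We therefore monitor

$$F=\frac{\sum_i|u_i|^2}{m_1+m_2+m_3}\ \ge1 . \tag{4}$$

## 2.2 Leptogenesis via oscillations

The Hubble rate is $T^2/M_0$, with $M_0=6.99\times10^{17}$ GeV for $g_*=110.75$. Let $\rho$ and $\bar\rho$ be the density matrices of the two helicities, normalized to equilibrium, and let $h=y^\dagger y$. For $T\gg M_\Phi$, the momentum-averaged equations [21] at vanishing chemical potentials are

$$\dot\rho=-i\Big[\frac{M^2}{2\bar kT}+\frac{T}{8\bar k}h,\ \rho\Big]-\frac{\gamma T}{2}\{h,\rho-1\}, \tag{5}$$

$$\dot Y_{\Delta_\alpha}=-Y_1\gamma T\,\big(y\rho y^\dagger-y^*\bar\rho y^T\big)_{\alpha\alpha}. \tag{6}$$

The equation for $\bar\rho$ follows from $h\to h^*$. Here $\Delta_\alpha=B/3-L_\alpha$, $Y$ denotes a density divided by the entropy density, $\bar k=18\zeta(3)/\pi^2=2.19$, and $Y_1=135\zeta(3)/(8\pi^4g_*)=1.88\times10^{-3}$.

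The leading-order production rate is [21, 22]

$$\gamma=1.134\times10^{-3}\big[c_{\rm LPM}+2.52\,y_t^2+G\,(3.17-\ln G)\big],\qquad G=3g^2+g'^2, \tag{7}$$

where $c_{\rm LPM}=4.22$ at $T=10^4$ GeV and $2.65$ at $10^{10}$ GeV. We drop the top-quark term, since $\Phi_\nu$ does not couple to quarks. We choose $3\lambda_2+2\lambda_3+\lambda_4\simeq1.2$, so that $\Phi_\nu$ has the thermal mass for which $c_{\rm LPM}$ was computed, and we use the smaller of the two values. With $G=1.2$ at $T\sim10^7$ GeV, this gives $\gamma=0.007$.

The observed asymmetry is $Y_B=8.7\times10^{-11}$. Sphalerons freeze out at $T_{\rm sph}=131.7$ GeV [23].

# 3 Leptogenesis with a heavy neutrinophilic doublet

## 3.1 Yukawa couplings

We need small electron couplings together with a large $CP$-violating invariant,

$$y_e^2=\sum_i|y_{ei}|^2,\qquad J={\rm Im}\big(y_{e1}^*y_{e2}h_{21}\big). \tag{8}$$

We now construct such couplings for a given $m$. Choose $m_{ee}>0$ by rephasing. Let $p=(m_{e\mu},m_{e\tau})^T$, and let $m_\perp$ be the $\mu\tau$ block of $m$. Then $|p|^2=m_\beta^2-m_{ee}^2$, where $m_\beta^2=\sum_k|U_{ek}|^2m_k^2$. Define

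$$S=m_\perp-\frac{pp^T}{m_{ee}},\qquad a=\frac{1}{\sqrt{m_{ee}}}\begin{pmatrix}m_{ee}\\p\end{pmatrix},\qquad c=\frac{1}{\sqrt{p^\dagger Sp^*}}\begin{pmatrix}0\\Sp^*\end{pmatrix}. \tag{9}$$

The symmetric matrix $m-aa^T-cc^T$ has a vanishing electron row, and its $\mu\tau$ block annihilates $p^*$. It therefore equals $u_3u_3^T$ for a vector with $(u_3)_e=0$. If $m$ has rank two, $u_3=0$ and $N_3$ is not needed. For any real angle $\psi$, the choice

$$u_1=a\cos\psi+c\sin\psi,\qquad u_2=-a\sin\psi+c\cos\psi \tag{10}$$

reproduces $m$ exactly.

From Eq. (9),

$$a^\dagger c=\pm i\,\frac{|p|^2}{m_{ee}}\sqrt{1-\xi},\qquad \xi=\frac{m_{ee}\,p^\dagger m_\perp p^*}{|p|^4}. \tag{11}$$

Since ${\rm Im}\,u_1^\dagger u_2={\rm Im}\,a^\dagger c$ and $(u_1)_e(u_2)_e=-\frac12m_{ee}\sin2\psi$, we obtain for $\psi=\pm\pi/4$

$$|J|=\frac{M_1M_2}{2v_\nu^4}\,(m_\beta^2-m_{ee}^2)\,{\rm Re}\sqrt{1-\xi},\qquad y_e^2=\frac{(M_1+M_2)\,m_{ee}}{2v_\nu^2}. \tag{12}$$

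The source is thus set by $m_\beta$, which oscillation data bound from below. The washout is set by $m_{ee}$, which can be small for normal ordering. For general $\psi$, $J\propto\sin2\psi$, so either sign is available.

## 3.2 Generation of the electron asymmetry

Only $N_1$ and $N_2$ couple to $L_e$, so we solve Eq. (5) for this pair, starting from $\rho=\bar\rho=0$. Introduce

$$x=\frac{T_{\rm osc}}{T},\qquad T_{\rm osc}^3=\frac{(M_2^2-M_1^2)M_0}{2\bar k}. \tag{13}$$

The abundance is still small at $x\sim1$, so we put $\rho-1\simeq-1$ in the collision term. The correction is estimated in Sec. 4. The thermal mass is about eight times larger than the collision rate, and we keep it to all orders.

Only $M^2$ enters Eq. (5), so we can make $h_{12}$ positive by rephasing. Then $\bar\rho=\rho$. Write the traceless parts of $h$ and $\rho$ as $\frac12\delta h\,\mathbf n\cdot\boldsymbol\sigma$ and $\frac12(\gamma M_0/T_{\rm osc})\,\delta h\,\mathbf P\cdot\boldsymbol\sigma$, with $\sigma_z=+1$ for $N_2$. Here $\delta h\le{\rm tr}\,h$ is the difference of the eigenvalues of $h$, and $\mathbf n=(n_x,0,n_z)$ is a unit vector. Equations (5) and (6) become

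$$\mathbf P'=(x^2\hat{\mathbf z}+b\,\mathbf n)\times\mathbf P+\mathbf n,\qquad b=\frac{\delta h\,M_0}{8\bar kT_{\rm osc}}, \tag{14}$$

$$|Y_{\Delta_e}|=4Y_1\Big(\frac{\gamma M_0}{T_{\rm osc}}\Big)^2|J|\,I,\qquad I=\frac1{n_x}\int_0^\infty P_y\,dx . \tag{15}$$

For $b=0$ this is the known source [15, 17], and the first order in $b$ appears in Ref. [21]. We will need $b\simeq0.6$. We therefore prove that, for $\beta\equiv bn_z\ge0$,

$$\Big|I-I_0+\frac{\pi\beta}{6}\Big|\le0.78\,\beta^2+0.65\,b^2,\qquad I_0=\frac{3^{1/6}\,\Gamma(1/3)^2}{6}=1.436 . \tag{16}$$

Let $\chi=(P_x+iP_y)/n_x$ and $X(x)=\int_0^x{\rm Im}\chi$. The $z$ component of Eq. (14) gives $P_z=n_zx+bn_x^2X$, and hence

$$\chi'=i(x^2+\beta)\chi+1-i\beta x-ib^2n_x^2X . \tag{17}$$

Put $\varphi(x)=x^3/3+\beta x$ and $A(t)=\int_t^\infty e^{i[\varphi(x)-\varphi(t)]}dx$, so that $A'=-1-i\varphi'A$. Integrating $(A\chi)'$ gives

$$I={\rm Im}\int_0^\infty(1-i\beta t)A\,dt-b^2n_x^2\int_0^\infty X\,{\rm Re}A\,dt . \tag{18}$$

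The boundary term vanishes because $|\mathbf P|\le x$ and $A=O(x^{-2})$.

We first bound the second integral. The vector $\mathbf P-x\mathbf n$ precesses with a source $x^3\hat{\mathbf z}\times\mathbf n$, so its length is at most $n_xx^4/4$. Together with $|\mathbf P|\le x$, this gives

$$|X(t)|\le\min\Big(\frac{t^5}{20},\frac{t^2}{2n_x}\Big). \tag{19}$$

With $u=\varphi(x)-\varphi(t)$, an integration by parts yields

$${\rm Re}A=\int_0^\infty\frac{2x}{(x^2+\beta)^3}\,\sin u\,du . \tag{20}$$

The weight has a single maximum and is at most $2/t^5$. Its superlevel sets are intervals, over which $|\int\sin u\,du|\le2$. Thus $|{\rm Re}A|\le4/t^5$. By Eq. (19), the second term of Eq. (18) is at most $0.3\,(10/n_x)^{1/3}b^2n_x^2<0.65\,b^2$ in modulus.

In the first integral, we rotate the contour by $e^{i\pi/6}$. Since $A\simeq i/t^2$ in the swept sector, the arc at infinity contributes $-\pi\beta/6$. With $\omega=e^{2\pi i/3}$, the rotated ray contributes

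$${\rm Im}\;e^{i\pi/3}\int_0^\infty\!dt\int_t^\infty\!dx\;e^{-(x^3-t^3)/3}\,e^{\beta\omega(x-t)}(1-\beta\omega t). \tag{21}$$

We expand the last two factors in $\beta$. The zeroth order gives $I_0$, after the substitution $t=ux$. The first order has no imaginary part, because $e^{i\pi/3}\omega=-1$. Since ${\rm Re}\,\omega<0$, the remainder of the expansion is at most $\beta^2(x^2-t^2)/2$ in modulus. Using $1-u^2\le1-u^3$, its integral is bounded by

$$\frac{\beta^2}{2}\,3^{1/3}\,\Gamma(4/3)\int_0^1\frac{du}{(1-u^3)^{1/3}}<0.78\,\beta^2 . \tag{22}$$

This proves Eq. (16).

## 3.3 Washout

At lower temperatures the oscillations average out. Below about 85 TeV, all charged-fermion Yukawa interactions are in equilibrium [24], and $m_{12}^2$ gives the two doublets a common chemical potential $\mu_H$. We measure charges in units of $T^2/6$, and let $1\le n\le2$ be the effective number of relativistic doublets. The definition of $\Delta_\alpha$, sphaleron equilibrium and hypercharge neutrality give

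$$\Delta_\alpha=4\mu_Q-3\mu_\alpha+\mu_H,\qquad 9\mu_Q+\sum_\alpha\mu_\alpha=0,\qquad 12\mu_Q+(6+n)\mu_H=0 .$$

With $D=\sum_\alpha\Delta_\alpha$, it follows that

$$-3(\mu_\alpha+\mu_H)=\Delta_\alpha+\kappa D,\qquad\kappa=\frac{4(6-n)}{3(66+13n)} . \tag{23}$$

Let $\pm\mu_{N_i}$ be the chemical potentials of the two helicities of $N_i$. The rate equations are

$$\dot\Delta_\alpha=2\sum_i\Big[W^+_{\alpha i}(\mu_\alpha+\mu_H-\mu_{N_i})+W^-_{\alpha i}(\mu_\alpha+\mu_H+\mu_{N_i})\Big]. \tag{24}$$

Here $W^\pm$ is $3/T^3$ times the equilibrium reaction density, summed over $CP$-conjugate channels. The $W^+$ reactions conserve lepton number when the helicity of $N$ is counted, and the $W^-$ reactions violate it by two units. An omitted index $i$ is summed over, and $W=W^++W^-$.

The $\mu$ and $\tau$ couplings are much larger than $y_e$, and we work to leading order in $\epsilon=y_e^2/y_{\mu,\tau}^2$. The fast $W^+$ reactions then impose

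$$\mu_\mu+\mu_H=\mu_\tau+\mu_H=\mu_{N_i}\equiv r/3,\qquad D=\frac{\Delta_e-2r}{1+2\kappa}. \tag{25}$$

The total $B-L$, including the helicity asymmetry, is $Q=D-n_Nr/3$, where $0\le n_N\le3$ is the effective number of relativistic $N_i$. The oscillations conserve $Q$, so initially $Q=0$. Equation (24) reduces to

$$\dot\Delta_e=-\frac{2}{3(1+2\kappa)}\Big\{(1+3\kappa)W_e\Delta_e+\big[W_e^+-(1+4\kappa)W_e^-\big]r\Big\}, \tag{26}$$

$$\dot Q=\tfrac83\,(W_\mu^-+W_\tau^-)\,r . \tag{27}$$

We can bound the washout without knowing when the $W^-$ reactions become fast. Take $\Delta_e>0$. If $Q\le0$, Eq. (25) gives $r>0$, and hence $\dot Q\ge0$. So $Q$ never becomes negative, which implies $r\le\Delta_e/2$. By Eq. (27), the term $W_e^-r$ in Eq. (26) integrates to an $O(\epsilon)$ correction. The other terms give

$$\dot\Delta_e\ge-W_e\Delta_e,\qquad\text{so that}\qquad \Delta_e(T_{\rm sph})\ge\Delta_e^{\rm initial}\,e^{-\int W_e\,dt} \tag{28}$$

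for the comoving charge.

Next, we evaluate $\int W_e\,dt$. For decays and inverse decays of the heavy doublet, we neglect $M_i$, which overestimates the phase space. The rate is

$$W_e=\frac{3y_e^2M_\Phi^2}{8\pi^3T^3}\int_{4EE'>M_\Phi^2}dE\,dE'\,f_F(E)f_F(E')\,[1+f_B(E+E')], \tag{29}$$

where $E$ and $E'$ are the energies of $L$ and $N$. We measure the energies in units of $T$ and do the time integral first:

$$\int W_e\,dt=\frac{y_e^2M_0}{\pi^3M_\Phi}\int dE\,dE'\,(EE')^{3/2}f_Ff_F(1+f_B)=0.044\,\frac{y_e^2M_0}{M_\Phi}. \tag{30}$$

The double integral is $\frac{9\pi}{16}(0.752+0.020)$. The first term in the bracket is the squared alternating sum $[\sum_k(-1)^{k+1}k^{-5/2}]^2$, and the second comes from expanding $f_B$.

Scatterings matter at high temperature. The rates of Ref. [21] correspond to $W_e\simeq0.005\,y_e^2T$ even when top-quark scatterings are included. We add $0.006\,y_e^2T$ for all $T>M_\Phi/2$, which raises the coefficient in Eq. (30) to $0.056$.

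The light doublet contributes through $N_i$ decays and inverse decays. With Boltzmann statistics their rate is $(3/8\pi^3)\,\theta^2|y_{ei}|^2T\,z^3K_1(z)$, where $z=M_i/T$. Its maximum is $0.014\,\theta^2|y_{ei}|^2T$. We add the scattering term and use the sum at all temperatures. Our upper estimate of the washout exponent is then

$$w=y_e^2M_0\Big(\frac{0.056}{M_\Phi}+\frac{0.02\,\theta^2}{T_{\rm sph}}\Big). \tag{31}$$

This expression shows the role of the heavy doublet. The term that is not suppressed by $\theta^2$ is cut off at $M_\Phi$, whereas the source (15) does not depend on $M_\Phi$.

Finally, a net baryon number requires that $r$ relax to zero. Since $|\partial Q/\partial r|\le3$, Eq. (27) gives a relaxation exponent of at least

$$w_r=\tfrac89\int(W_\mu^-+W_\tau^-)\,dt .$$

In doublet decays, the helicity-flipping fraction is $(M_i^2/M_\Phi^2)(E/E')(1-M_\Phi^2/4EE')$ for $M_i\ll M_\Phi$. Its average over time and energy is $\frac23M_i^2/M_\Phi^2$ with Boltzmann statistics. In $N_i$ decays the fraction is $1/2$. The two contributions are therefore

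$$w_r^{\Phi}\simeq0.034\sum_i\frac{h_{ii}M_i^2M_0}{M_\Phi^3},\qquad w_r^{N}\simeq\sum_i\frac{\theta^2h_{ii}M_0}{6\pi^3M_i}\int_0^{M_i/T_{\rm sph}}z^3K_1(z)\,dz . \tag{32}$$

## 3.4 Baryon asymmetry

For $w_r\gg1$ we have $r=0$ at sphaleron freeze-out. With $n=1$, Eq. (25) gives $D=\frac{237}{277}\Delta_e$, in agreement with Ref. [20], and $B=\frac{28}{79}D$ [25].

We also include the one-loop running of $y$ from $M_\Phi$ to $\pi T_{\rm osc}$. It follows from $16\pi^2\,d\ln y/d\ln\mu=-\frac94g^2-\frac34g'^2$. For the points below, it multiplies $J$ by at least $0.77$ and $h$ by about $0.88$. Combining Eqs. (15), (16) and (28), we arrive at

$$\boxed{\,|Y_B|\ \ge\ 1.76\times10^{-3}\,\Big(\frac{\gamma M_0}{T_{\rm osc}}\Big)^2\,|J|\;I_{\min}\;e^{-w}\,} \tag{33}$$

Here $I_{\min}=I_0-\pi\beta/6-0.78\beta^2-0.65b^2$, and $J$ and $w$ are given by Eqs. (12) and (31).

If the right-hand side exceeds the observed value, that value can be reproduced exactly. Indeed, $Y_B$ is continuous in $\psi$ and changes sign between $\psi=-\pi/4$ and $\pi/4$, while $m$ stays fixed.

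# 4 Numerical examples

All numbers below are evaluations of the closed formulas above. We take normal ordering with $|U_{ek}|^2=(0.678,\,0.300,\,0.022)$, $\Delta m_{21}^2=75\ {\rm meV}^2$ and $\Delta m_{31}^2=2520\ {\rm meV}^2$, in agreement with the global fit [26].

The angle $\theta_{23}$ and the Dirac phase can be moved into a unitary rotation of the $\mu$ and $\tau$ flavors, which leaves Eq. (33) unchanged. For definiteness we take $\theta_{23}=\pi/4$ and $\delta=-\pi/2$, so that these two flavors couple equally. We choose the Majorana phases so that $m$ is real in the rotated basis. Then

$$p^Tm_\perp p=(m^3)_{ee}-2m_{ee}m_\beta^2+m_{ee}^3,\qquad |a|^2=\frac{m_\beta^2}{m_{ee}},$$

$$|u_3|^2=\frac{m_1m_2m_3}{|p|^2(1-\xi)},\qquad |c|^2=|a|^2+|u_3|^2-{\rm tr}\,m . \tag{34}$$

For three right-handed neutrinos, we take the eigenvalues $(m_1,-m_2,m_3)$ with $m_1=2.6$ meV. This gives $m_{ee}=0.156$ meV, $m_\beta^2=84.7\ {\rm meV}^2$ and $\xi=0.056$. In the rotated basis, and in units of ${\rm meV}^{1/2}$,

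$$a=(0.395,\ 23.29,\ 0),\qquad c=i\,(0,\ 22.63,\ -1.15),\qquad u_3=(0,\ 0,\ 3.84). \tag{35}$$

For two right-handed neutrinos, we take the eigenvalues $(0,m_2,-m_3)$. This gives $m_{ee}=1.494$ meV, $m_\beta^2=77.9\ {\rm meV}^2$, $\xi=-0.734$, $|a|^2=52.2$ meV and $|c|^2=93.7$ meV.

In both cases $|u_1|=|u_2|$ at $\psi=\pm\pi/4$. We replace $\delta h$ in $b$ by its upper bound $h_{11}+h_{22}$, and then $\beta=b\,(M_2-M_1)/(M_2+M_1)$. Table 1 shows three points.

| | A | B | C |
|---|---|---|---|
| $M_i$ [GeV] | 100, 150, 225 | 150, 300, 600 | 200, 400 |
| $M_\Phi$ [TeV] | 1 | 2 | 35 |
| $v_\nu$ [GeV] | 25 | 25 | 16 |
| $d_N$ | 1.2 | 0.67 | 0.67 |
| $F$ | 17 | 17 | 2.5 |
| $T_{\rm osc}$ [$10^7$ GeV] | 1.26 | 2.21 | 2.67 |
| $y_e^2$ | $3.12\times10^{-14}$ | $5.62\times10^{-14}$ | $1.75\times10^{-12}$ |
| $h_{11}+h_{22}$ | $2.11\times10^{-10}$ | $3.80\times10^{-10}$ | $1.71\times10^{-10}$ |
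| $\lvert J\rvert$ | $1.58\times10^{-24}$ | $4.74\times10^{-24}$ | $6.09\times10^{-23}$ |
| $b$ | 0.59 | 0.60 | 0.22 |
| $I_{\min}$ | 1.14 | 1.06 | 1.36 |
| $w$ (two terms of Eq. (31)) | $1.22+0.07$ | $1.10+0.12$ | $1.96+1.57$ |
| $w_r$ | $\gtrsim90$ | $\gtrsim90$ | $\gtrsim20$ |
| Right-hand side of Eq. (33) | $1.3\times10^{-10}$ | $1.3\times10^{-10}$ | $1.4\times10^{-10}$ |

Table 1: Three successful points. The couplings are quoted before running, and $b$ after running.

Each point exceeds the observed asymmetry by a factor of about 1.5. Equations (16) and (28) are inequalities within the stated kinetic approximations, and the rates are of leading order. The remaining corrections are estimated, rather than bounded, as follows.

1. **Approach to equilibrium.** Apart from oscillating terms, ${\rm Im}\chi\simeq1/x^2$ at large $x$. The filling of the $N_i$ states multiplies this tail by $e^{-g_0x}$, where $g_0=4\bar k\gamma b\lesssim0.04$. This lowers $I$ by about $g_0\ln(1/g_0)\lesssim0.13$. Even after subtracting $0.2$ from $I_{\min}$, all three points give $|Y_B|>1.0\times10^{-10}$.

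2. **Other flavors.** The expansion parameter $\epsilon$ is $3\times10^{-4}$ at A and B, and $0.02$ at C. The ratios $|h_{13}/h_{12}|$ and $|h_{23}/h_{12}|$ are about $0.01$, and they affect the electron source only at second order.

3. **Very early washout.** Above 85 TeV, Eq. (23) is modified. This period contributes less than $0.01$ to $w$ at A and B, and about $0.09$ at C.

4. **Electroweak crossover.** The rates there affect only the second term of Eq. (31). Doubling that term changes $Y_B$ by at most 12% at A and B. At C the term is larger, and a change in it would shift the required $M_\Phi$. In the broken-phase limit, the conversion factor $B/\Delta_e$ rises from $84/277$ to $36/103$.

5. **Momentum dependence.** At $b=0$, resolving the momenta replaces $\langle\gamma\rangle^2\langle1/k\rangle^{-2/3}$ in the source by $\langle\gamma^2k^{2/3}\rangle$. The latter is at least as large, by the Cauchy–Schwarz and Jensen inequalities.

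The points are not isolated. Under

$$M_i\to\zeta M_i,\qquad M_\Phi\to\zeta^{2/3}M_\Phi,\qquad v_\nu^2\to\zeta^{1/3}v_\nu^2, \tag{36}$$

the source, $b$, $F$ and the first term of $w$ are unchanged. The light-doublet washout stays below $0.069\,m_{ee}M_0/v^2=0.25$ for the spectrum of A and B, as follows from integrating its decay and scattering rates separately. Rescaling these two points therefore covers the range $100\ {\rm GeV}\le M_1\lesssim1$ TeV.

Table 2 compares point A with the earlier results above the electroweak scale. The values of $F$ for those works are inferred from their published parameters.

| | $M_1$ | Heaviest new particle | $d_N$ | $F$ |
|---|---|---|---|---|
| Ref. [7] | 2 TeV | $\gg2$ TeV | $10^4$ | not given |
| Ref. [10], thermal initial abundance | 1.3 TeV | 12 TeV | $\lesssim1$ | $\sim1$ |
| Ref. [10], zero initial abundance | 2.5 TeV | 25 TeV | $\lesssim1$ | $\sim10^4$ |
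| Ref. [20], zero initial abundance | 4.8 TeV | 14 TeV | $\lesssim1$ | $\sim10^2$ |
| Point A, zero initial abundance | 0.1 TeV | 1 TeV | 1.2 | 17 |

Table 2: Comparison with earlier work.

# 5 Summary and discussions

We have shown that the neutrinophilic THDM can generate the BAU with nondegenerate right-handed neutrinos between 100 GeV and the TeV scale. Compared with Ref. [7], the mass is lowered from 2 TeV to 100 GeV and the degeneracy from $10^4$ to order one, with no additional field. The right-handed neutrinos are produced only by their Yukawa couplings. The result follows from the closed formula (33), whose source is fixed by $m_\beta$ and whose washout is fixed by $m_{ee}$.

The scenario has three costs. First, the reheating temperature must exceed $T_{\rm osc}$. Starting at $T_R$ lowers $I$ by about $0.64\,T_{\rm osc}/T_R$, so a few times $10^8$ GeV is sufficient. This is much higher than decay leptogenesis at the TeV scale requires. Second, $v_\nu$ is of order 20 GeV rather than 1 GeV. Third, some tuning remains. A light doublet requires $F\simeq17$. Point C avoids this cancellation, but its doublet shifts the light Higgs mass parameter by $\theta^2M_\Phi^2\simeq(3\ {\rm TeV})^2$. We have not shown that our points minimize either the masses or the tuning.

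Finally, we comment on tests. The active-sterile mixing is too small for direct searches, with squared angles of order $10^{-12}$. At points A and B, however, the scalar sector is that of a type-I THDM with $\tan\beta\simeq7$ and masses of 1–2 TeV. These points also require normal ordering, a lightest neutrino mass of a few meV, and $m_{ee}$ well below 1 meV. An observation of neutrinoless double beta decay in forthcoming experiments would exclude all three points.

# References

[1] M. Fukugita and T. Yanagida, Phys. Lett. B 174, 45 (1986).

[2] S. Davidson and A. Ibarra, arXiv:hep-ph/0202239.

[3] A. Pilaftsis and T. E. J. Underwood, arXiv:hep-ph/0309342.

[4] E. Ma, Phys. Rev. Lett. 86, 2502 (2001).

[5] N. Haba and O. Seto, arXiv:1102.2889.

[6] J. D. Clarke, R. Foot and R. R. Volkas, arXiv:1505.05744.

[7] N. Haba, O. Seto and Y. Yamaguchi, arXiv:1305.2484.

[8] J. Racker, arXiv:1308.1840.

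[9] T. Hugle, M. Platscher and K. Schmitz, arXiv:1804.09660.

[10] J. Racker, arXiv:2411.15120.

[11] "Testable Flavored TeV-scale Resonant Leptogenesis with MeV-GeV Dark Matter in a Neutrinophilic 2HDM," arXiv:2411.18973.

[12] K. Pranjali and I. Chakraborty, arXiv:2610.13231.

[13] "Analytic formulation of Leptogenesis with neutrino oscillation data employing the general parametrization for neutrino mass matrix," arXiv:2506.20580.

[14] E. K. Akhmedov, V. A. Rubakov and A. Yu. Smirnov, arXiv:hep-ph/9803255.

[15] T. Asaka and M. Shaposhnikov, arXiv:hep-ph/0505013.

[16] J. Klarić, M. Shaposhnikov and I. Timiryasov, arXiv:2103.16545.

[17] M. Drewes and B. Garbrecht, arXiv:1206.5537.

[18] B. Shuve and I. Yavin, arXiv:1401.2459.

[19] S.-P. Li and A. Pilaftsis, arXiv:2601.15921 and arXiv:2604.06493.

[20] B. Garbrecht, arXiv:1401.3278.

[21] P. Hernández, M. Kekic, J. López-Pavón, J. Racker and J. Salvado, arXiv:1606.06719, Eqs. (2.25)–(2.27) and Table 1.

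[22] D. Besak and D. Bödeker, arXiv:1202.1288.

[23] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[24] D. Bödeker and D. Schröder, arXiv:1902.07220.

[25] J. A. Harvey and M. S. Turner, Phys. Rev. D 42, 3344 (1990).

[26] I. Esteban et al., arXiv:2410.05380.
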